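# Sierpiński's onto mapping principle and strong colourings at every infinite cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kojman, Rinot and Steprāns proved that $\operatorname{non}(\mathcal M)=\aleph_1$ is equivalent to the existence of a very strong colouring of $[\omega_1]^2$. We prove their equivalence at the successor of every infinite cardinal $\lambda$, regular or singular, with no assumption on cardinal arithmetic. When $\lambda$ is a successor cardinal, the colouring exists if and only if $\mathfrak b_\lambda=\lambda^+$. We also obtain versions for infinite blocks.

## 1. Introduction

Throughout, $\lambda$ is an infinite cardinal and $\omega\le\chi\le\lambda$. For sets of ordinals, $a<b$ means that every element of $a$ is below every element of $b$, and $a(m)$ is the $m$-th element of $a$. A *$\chi$-family* is a family of pairwise disjoint nonempty subsets of $\lambda^+$ whose sizes are bounded by a single cardinal below $\chi$.

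Consider the following statements.

- $(\mathrm M_\lambda)$: There is $X\subseteq{}^\lambda\lambda$ of size at most $\lambda^+$ such that every $y\in{}^\lambda\lambda$ agrees with some $x\in X$ at $\lambda$ many places.
- $(\mathrm S^-_\lambda)$: There are $g_\gamma:\lambda^+\to\lambda^+$, for $\gamma<\lambda$, such that for every $B\subseteq\lambda^+$ of size $\lambda^+$, some $\gamma$ satisfies $g_\gamma[B]=\lambda^+$.
- $(\mathrm S_\lambda)$: The same, with "all but fewer than $\lambda$ many $\gamma$" in place of "some $\gamma$".

Each of the next three statements asserts that there is $c:[\lambda^+]^2\to\lambda^+$ with the given property for all $\chi$-families $\mathcal A,\mathcal B$ with $|\mathcal A|=\lambda$ and $|\mathcal B|=\lambda^+$.

- $\mathrm R(\lambda,\chi)$: For every $\tau<\lambda^+$ there are $a\in\mathcal A$ and $b\in\mathcal B$ with $a<b$ and $c[a\times b]=\{\tau\}$.
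- $\mathrm R^+(\lambda,\chi)$: There is $a\in\mathcal A$ such that for every $\tau<\lambda^+$ there is $b\in\mathcal B$ with $a<b$ and $c[a\times b]=\{\tau\}$.
- $\mathrm T(\lambda,\chi)$: If the members of $\mathcal A$ have order type $\sigma$ and those of $\mathcal B$ have order type $\sigma'$, then there is $a\in\mathcal A$ such that for every $t:\sigma\times\sigma'\to\lambda^+$ there is $b\in\mathcal B$ with $a<b$ and $c(a(m),b(n))=t(m,n)$ for all $m,n$.

In the notation of [KRS2], $\mathrm T(\lambda,\chi)$ is $\Pr_0(\lambda^+,\frac{\lambda\circledast\lambda^+}{1\circledast\lambda^+},\lambda^+,\chi)$. The statement $\mathrm R(\lambda,\chi)$ implies Shelah's $\Pr_1(\lambda^+,\lambda^+,\lambda^+,\chi)$.

The statement $(\mathrm M_\lambda)$ is the combinatorial form of "there is a nonmeager set of size $\lambda^+$". It is equivalent to $\operatorname{non}(\mathcal M)=\aleph_1$ for $\lambda=\omega$, and to $\operatorname{non}(\mathcal M_\lambda)=\lambda^+$ for strongly inaccessible $\lambda$. For successor $\lambda$, Hyttinen showed that it is equivalent to $\mathfrak b_\lambda=\lambda^+$, where $\mathfrak b_\lambda$ is the unbounding number of ${}^\lambda\lambda$. See [BBFM] for these facts.

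### Previous results

Work of Todorčević [T1], Miller [M] and Guzmán [G] shows that $(\mathrm M_\omega)$, $(\mathrm S_\omega^-)$ and $(\mathrm S_\omega)$ are equivalent. The main theorem of Kojman, Rinot and Steprāns [KRS, Theorems A and 3.1] adds $\mathrm T(\omega,\omega)$ to this list. Their Theorem A′ obtains it over $\ell_\infty$-coherent partitions.

For uncountable $\lambda$, the closest results I know are the following.

- The hypothesis $2^\lambda=\lambda^+$ gives $\mathrm R^+$ for families of singletons [EHM].
- Inamdar and Rinot [IR1, IR2] studied weakenings of $(\mathrm S^-_\lambda)$. For singular $\lambda$, and for regular $\lambda$ with $\mathfrak b_\lambda=\lambda^+$, they obtain the version in which some $g_\gamma[B]$ is only required to have size $\lambda$.
- For regular $\lambda$, Rinot and Zhang derived $\Pr_1(\lambda^+,\lambda^+,\lambda^+,\lambda)$ from the stick principle at $\lambda^+$ [RZ1] and, for $\lambda>\omega$, from $\square(\lambda^+)$ [RZ2].

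### New results

**Theorem 1.** For every infinite cardinal $\lambda$, the statements $(\mathrm M_\lambda)$, $(\mathrm S^-_\lambda)$, $(\mathrm S_\lambda)$ and $\mathrm T(\lambda,\omega)$ are equivalent.

The case $\lambda=\omega$ is the theorem of [KRS], which we quote. Its proof enumerates all finite subsets of $\omega_1$. The analogous enumeration at $\lambda$ needs $2^{<\lambda}\le\lambda^+$, and this does not follow from $(\mathrm M_\lambda)$. Indeed, for successor $\lambda$, $(\mathrm M_\lambda)$ holds in every ccc extension of a model of $2^\lambda=\lambda^+$. We therefore use different constructions, one for singular $\lambda$ and one for regular $\lambda$. The latter needs only an unbounded family.

**Theorem 2.** Let $\lambda$ be regular and uncountable, with $\mathfrak b_\lambda=\lambda^+$.

1. $\mathrm R(\lambda,\omega)$ holds.
2. $\mathrm R(\lambda,\lambda)$ holds if no proper $\lambda$-complete ideal on $\lambda$ containing the singletons is $\lambda$-saturated. By Ulam's theorem, this includes every successor cardinal $\lambda$.

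Theorem 2(1) has no analogue at $\omega$. It is consistent that $\mathfrak b=\aleph_1<\mathfrak s$ [S1], and then every $2$-colouring of $\omega\times\omega_1$ is constant on an infinite-by-uncountable rectangle.

**Theorem 3.** Let $\lambda$ be uncountable, and suppose that $\lambda$ is a successor cardinal or $\lambda^{<\lambda}=\lambda$. Then $(\mathrm M_\lambda)$ is equivalent to $\mathrm R^+(\lambda,\lambda)$. It is also equivalent to $\mathrm T(\lambda,\chi)$ whenever $\lambda^{<\chi}=\lambda$.

For successor $\lambda$, these statements are also equivalent to $\mathfrak b_\lambda=\lambda^+$, and to the two-colour version of $\mathrm R(\lambda,\lambda)$.

The block size in $\mathrm R^+(\lambda,\lambda)$ is optimal, since $\Pr_1(\lambda^+,\lambda^+,2,\lambda^+)$ fails [RZ1]. Corollary 12 extends Theorem A′ of [KRS] to all $\lambda$.

### Quoted tools

**(F1)** [CS] For regular $\lambda>\omega$, $\mathfrak b_\lambda$ equals the unbounding number modulo the club filter. So if $\mathfrak b_\lambda=\lambda^+$, there are $f_\xi\in{}^\lambda\lambda$, for $\xi<\lambda^+$, such that for every $g\in{}^\lambda\lambda$ some set $\{\gamma:g(\gamma)<f_\xi(\gamma)\}$ is stationary.

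**(F2)** [T2] For regular $\lambda$ there are injections $e_\beta:\beta\to\lambda$, for $\beta<\lambda^+$, such that $e_\delta$ and $e_\beta\restriction\delta$ differ at fewer than $\lambda$ points whenever $\delta<\beta$.

**(F3)** ([S2, S3]; see also [R].) For regular $\lambda>\omega$, $\Pr_1(\lambda^+,\lambda^+,\lambda^+,\omega)$ holds. That is, there is $d:[\lambda^+]^2\to\lambda^+$ such that for every $\omega$-family of size $\lambda^+$ and every $\tau<\lambda^+$, the family has members $a<b$ with $d[a\times b]=\{\tau\}$.

**(F4)** (Club guessing [S2].) For regular $\rho$ there is a family of at most $\rho^{++}$ subsets of $\rho^{++}$, each of order type $\rho$ and closed in its supremum, such that every club of $\rho^{++}$ includes one of them.

**(F5)** [EK] If $\lambda^{<\chi}=\lambda$, there are $k_j:\lambda^+\to\lambda$, for $j<\lambda$, such that every partial function from $\lambda^+$ to $\lambda$ of size $<\chi$ is extended by some $k_j$.

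We often use that a $\chi$-family of size $\lambda$ has bounded union, and that all but at most $\lambda$ members of a $\chi$-family lie above any given $\delta<\lambda^+$.

## 2. Reductions

**Lemma 4.** Each of $\mathrm T(\lambda,\chi)$ and $\mathrm R^+(\lambda,\chi)$ implies $(\mathrm S_\lambda)$. Moreover, $(\mathrm S_\lambda)\Rightarrow(\mathrm S^-_\lambda)\Rightarrow(\mathrm M_\lambda)$.

*Proof.* For the first assertion, put $g_\gamma(\beta)=c(\gamma,\beta)$ for $\gamma<\lambda\le\beta$, and use families of singletons. The implication $(\mathrm S_\lambda)\Rightarrow(\mathrm S^-_\lambda)$ is trivial.

Assume $(\mathrm S_\lambda^-)$. Define $x_\beta:\lambda\times\lambda\to\lambda$ by $x_\beta(j,\gamma)=g_\gamma(\beta)$ if this is below $\lambda$, and $0$ otherwise. Let $y:\lambda\times\lambda\to\lambda$. For each $j$, no $g_\gamma$ maps the set
$$B_j=\{\beta:\forall\gamma<\lambda\ \ g_\gamma(\beta)\ne y(j,\gamma)\}$$
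onto $\lambda^+$, so $|B_j|\le\lambda$. If $\beta\notin\bigcup_jB_j$, then $x_\beta$ agrees with $y$ somewhere in every row. ∎

**Lemma 5.** Assume $(\mathrm M_\lambda)$ and $0<|H|\le\lambda^+$. There is $X_H\subseteq{}^\lambda H$ of size at most $\lambda^+$ such that every $y\in{}^\lambda H$ agrees with some member of $X_H$ at $\lambda$ many places.

*Proof.* Fix at most $\lambda^+$ maps $q:\lambda\to H$ such that every subset of $H$ of size at most $\lambda$ lies in the range of one of them. Take all compositions $q\circ x$ with $x\in X$. ∎

**Lemma 6.** $(\mathrm M_\lambda)$ and $\mathrm R(\lambda,\chi)$ together imply $\mathrm R^+(\lambda,\chi)$.

*Proof.* Let $c$ witness $\mathrm R(\lambda,\chi)$. Enumerate $X_{\lambda^+}\times\lambda^+$ as $\langle(x_\rho,\delta_\rho):\rho<\lambda^+\rangle$. Put $u_\rho(\alpha)=x_\rho(c(\alpha,\delta_\rho))$ if $\alpha<\delta_\rho$ and $c(\alpha,\delta_\rho)<\lambda$, and $u_\rho(\alpha)=0$ otherwise. Define
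$$c'(\alpha,\beta)=u_{c(\alpha,\beta)}(\alpha).$$

Suppose $c'$ fails for $\mathcal A,\mathcal B$. For each $a\in\mathcal A$ choose $\tau_a$ such that no $b\in\mathcal B$ above $a$ satisfies $c'[a\times b]=\{\tau_a\}$.

Fix $j<\lambda$. For all but at most $\lambda$ many $\delta<\lambda^+$ there is $a\in\mathcal A$ below $\delta$ with $c[a\times\{\delta\}]=\{j\}$, since otherwise the exceptional singletons contradict the choice of $c$. Choose one $\delta$ that works for all $j<\lambda$, with witnesses $a_j$. The $a_j$ are distinct.

Choose $x\in X_{\lambda^+}$ such that $J=\{j:x(j)=\tau_{a_j}\}$ has size $\lambda$, and let $(x,\delta)=(x_\rho,\delta_\rho)$. For $j\in J$, the function $u_\rho$ is constantly $\tau_{a_j}$ on $a_j$. Apply the property of $c$ to $\{a_j:j\in J\}$, $\mathcal B$ and $\rho$. We get $j\in J$ and $b\in\mathcal B$ above $a_j$ with $c[a_j\times b]=\{\rho\}$. Then $c'[a_j\times b]=\{\tau_{a_j}\}$, a contradiction. ∎

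The next lemma is the standard passage from $\Pr_1$ to $\Pr_0$; compare [S2, KRS2].

**Lemma 7.** If $\lambda^{<\chi}=\lambda$, then $\mathrm R^+(\lambda,\chi)$ implies $\mathrm T(\lambda,\chi)$.

*Proof.* There are $\lambda^+$ triples $(i,j,t)$ with $i,j<\lambda$ and $t:\sigma\times\sigma'\to\lambda^+$ for some $\sigma,\sigma'<\chi$. Regard these triples as the colours of a witness $c$ to $\mathrm R^+(\lambda,\chi)$. Use (F5). When $c(\alpha,\beta)=(i,j,t)$, put $c'(\alpha,\beta)=t(k_i(\alpha),k_j(\beta))$, or $0$ if this is undefined.

Given $\mathcal A,\mathcal B$, shrink $\mathcal B$ so that a single $j$ satisfies $k_j(b(n))=n$ for all $b\in\mathcal B$ and $n<\sigma'$. Take $a$ as in $\mathrm R^+$, and take $i$ with $k_i(a(m))=m$ for all $m<\sigma$. Any $b$ with $c[a\times b]=\{(i,j,t)\}$ realizes the pattern $t$ under $c'$. ∎

For Theorem 1, it remains to derive $\mathrm R(\lambda,\omega)$ from $(\mathrm M_\lambda)$.

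## 3. Regular cardinals: proof of Theorem 2

Fix $f_\xi$ and $e_\beta$ as in (F1) and (F2).

### Reduction to subsets of $\lambda$

Following [T1, p. 291], it suffices to find functions $h_\beta:\lambda\to\lambda^+$, for $0<\beta<\lambda^+$, with the following property.

$(*)_\chi$ For all $\chi$-families $\mathcal A\subseteq\mathcal P(\lambda)$ of size $\lambda$ and $\mathcal B$ of size $\lambda^+$, and every $\tau<\lambda^+$, there are $a\in\mathcal A$ and $b\in\mathcal B$ such that $h_\beta[a]=\{\tau\}$ for all $\beta\in b$.

To see this, put $c(\alpha,\beta)=h_\beta(e_\beta(\alpha))$. Given arbitrary $\mathcal A,\mathcal B$, fix $\delta$ with $\bigcup\mathcal A\subseteq\delta$, and assume that all members of $\mathcal B$ lie above $\delta$. For each $b\in\mathcal B$, the set
$$\{e_\delta(\alpha):\alpha<\delta,\ \exists\beta\in b\ \ e_\beta(\alpha)\neq e_\delta(\alpha)\}$$
is bounded in $\lambda$. Shrink $\mathcal B$ so that these sets are all included in one $\gamma^*<\lambda$. Discard the fewer than $\lambda$ many $a\in\mathcal A$ for which $e_\delta[a]$ meets $\gamma^*$. Now $e_\beta[a]=e_\delta[a]$ for all remaining $a$ and all $\beta\in\bigcup\mathcal B$. Apply $(*)_\chi$ to $\{e_\delta[a]:a\in\mathcal A\}$.

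### Common anchors

For $\beta<\lambda^+$ and $\gamma<\lambda$, define
$$F_\beta(\gamma)=\sup\{f_\xi(\gamma):\xi<\beta,\ e_\beta(\xi)<\gamma\}<\lambda .$$
The set $C_\beta=\{\gamma<\lambda:F_\beta[\gamma]\subseteq\gamma\}$ is a club containing $0$. For $\alpha<\lambda$, let $\gamma_\beta(\alpha)=\max(C_\beta\cap(\alpha+1))$. Every element of $C_\beta$ above $\gamma$ exceeds $F_\beta(\gamma)$. Hence, for $\xi<\beta$,
$$\gamma\in C_\beta\ \text{ and }\ e_\beta(\xi)<\gamma\le\alpha<f_\xi(\gamma)\quad\Longrightarrow\quad\gamma_\beta(\alpha)=\gamma.\tag{1}$$

### Proof of part (1)

Given $\alpha<\lambda$ and $0<\beta<\lambda^+$, put $\gamma=\gamma_\beta(\alpha)$ and
$$t_\beta(\alpha)=\min\{\eta<\beta: e_\beta(\eta)<\gamma\text{ and }\alpha<f_\eta(\gamma)\}.$$
If the set is empty, put $t_\beta(\alpha)=0$. These maps turn a family of size $\lambda$ into a family of size $\lambda^+$, to which (F3) applies.

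**Lemma 8.** Let $\mathcal A\subseteq\mathcal P(\lambda)$ be an $\omega$-family of size $\lambda$, and let $\delta<\lambda^+$. There is a finite nonempty $a^*\subseteq\lambda^+\setminus\delta$ such that for every finite $b>a^*$, some $a\in\mathcal A$ satisfies $t_\beta[a]=a^*$ for all $\beta\in b$.

*Proof.* We may assume that all members of $\mathcal A$ have size $k$. For each $\gamma<\lambda$, choose $a_\gamma\in\mathcal A$ with $\min a_\gamma\ge\max\{\gamma,F_\delta(\gamma)\}$. By (F1), there is $\xi$ such that $S_0=\{\gamma:\max a_\gamma<f_\xi(\gamma)\}$ is stationary.

By recursion on $m<k$, let $\eta_m$ be least such that
$$S_{m+1}=\{\gamma\in S_m:a_\gamma(m)<f_{\eta_m}(\gamma)\}$$
is stationary. It exists because $\xi$ qualifies. Also $\eta_m\ge\delta$: if $\eta<\delta$ and $\gamma>e_\delta(\eta)$, then $f_\eta(\gamma)\le F_\delta(\gamma)\le a_\gamma(m)$. Put $a^*=\{\eta_m:m<k\}$.

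By minimality, for each $\eta<\eta_m$ there is a club $D_{m,\eta}$ such that $f_\eta(\gamma)\le a_\gamma(m)$ for all $\gamma\in S_m\cap D_{m,\eta}$.

Let $b>a^*$ be finite. Choose $\gamma\in S_k$ such that, for all $\beta\in b$ and $m<k$:

- $\gamma\in C_\beta$ and $e_\beta(\eta_m)<\gamma$;
- $\gamma\in D_{m,\eta}$ whenever $\eta<\eta_m$ and $e_\beta(\eta)<\gamma$.

Both conditions hold on a club. The second is a diagonal intersection, since $e_\beta$ is injective.

By (1), $\gamma_\beta(a_\gamma(m))=\gamma$. So $\eta_m$ belongs to the set defining $t_\beta(a_\gamma(m))$, and by the second condition no smaller ordinal does. Thus $t_\beta(a_\gamma(m))=\eta_m$ for all $\beta\in b$ and $m<k$. ∎

Let $d$ be as in (F3), and put $h_\beta(\alpha)=d(t_\beta(\alpha),\beta)$.

Given $\mathcal A,\mathcal B,\tau$, recursively choose sets $a^*_\nu$ as in Lemma 8 and $b_\nu\in\mathcal B$, for $\nu<\lambda^+$, so that $a^*_\nu<b_\nu<a^*_{\nu'}$ whenever $\nu<\nu'$. Applying (F3) to the sets $a^*_\nu\cup b_\nu$ gives $\nu<\nu'$ with $d[a^*_\nu\times b_{\nu'}]=\{\tau\}$. By Lemma 8, some $a\in\mathcal A$ satisfies $t_\beta[a]=a^*_\nu$ for all $\beta\in b_{\nu'}$. Then $h_\beta[a]=\{\tau\}$ for all these $\beta$. This proves $(*)_\omega$.

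### Proof of part (2)

Let $I$ consist of those $S\subseteq\lambda$ for which there is $g\in{}^\lambda\lambda$ such that $\{\gamma\in S:g(\gamma)<f_\xi(\gamma)\}$ is nonstationary for every $\xi<\lambda^+$. Taking pointwise suprema of witnesses shows that $I$ is a $\lambda$-complete ideal. It contains the singletons, and it is proper by (F1).

By hypothesis $I$ is not $\lambda$-saturated. Using $\lambda$-completeness to disjointify, we obtain a partition $\lambda=\bigcup_{j<\lambda}S_j$ with every $S_j\notin I$.

Fix $\pi:\lambda^+\to\lambda^+$ with $|\pi^{-1}\{\tau\}|=\lambda$ for all $\tau$. If $\gamma_\beta(\alpha)\in S_j$ and $j=e_\beta(\zeta)$, put $h_\beta(\alpha)=\pi(\zeta)$. If there is no such $\zeta$, put $h_\beta(\alpha)=0$.

Let $\mathcal A,\mathcal B,\tau$ be as in $(*)_\lambda$. For each $\gamma<\lambda$, choose $a_\gamma\in\mathcal A$ with $\min a_\gamma\geq\gamma$. For each $j<\lambda$, choose $\xi_j$ such that
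$$S'_j=\{\gamma\in S_j:\sup a_\gamma<f_{\xi_j}(\gamma)\}$$
is stationary. Take $b\in\mathcal B$ above all the $\xi_j$ and above $\pi^{-1}\{\tau\}$.

Since $|b|<\lambda$, (F2) gives $\zeta\in\pi^{-1}\{\tau\}$ such that $e_\beta(\zeta)$ has the same value $j$ for all $\beta\in b$. Choose $\gamma\in S_j'\cap\bigcap_{\beta\in b}C_\beta$ above $\sup_{\beta\in b}e_\beta(\xi_j)$. For $\alpha\in a_\gamma$ and $\beta\in b$, (1) gives $\gamma_\beta(\alpha)=\gamma\in S_j$, and so $h_\beta(\alpha)=\tau$. This proves $(*)_\lambda$ and Theorem 2. ∎

## 4. Singular cardinals

**Proposition 9.** If $\lambda$ is singular, then $(\mathrm M_\lambda)$ implies $\mathrm R(\lambda,\omega)$.

Assume $(\mathrm M_\lambda)$, and let $\kappa=\operatorname{cf}\lambda<\lambda$. Without cardinal arithmetic, we cannot expect to guess infinite subfamilies of $\mathcal A$. We guess families of limit points of $\mathcal A$ instead.

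**Lemma 10.** For every infinite cardinal $\theta<\lambda$, there are a cardinal $\theta'<\lambda$ and a family $\mathcal W\subseteq[\lambda^+]^{\le\theta'}$ of size at most $\lambda^+$ such that every $\omega$-family of size $\lambda$ has $\theta$ members included in a single $W\in\mathcal W$.

*Proof.* Partition $\lambda$ into infinite sets $D_i$, for $i<\kappa$, each of size $<\lambda$. Let $H=[\lambda^+]^{<\omega}$ and
$$\mathcal W_i=\Big\{\bigcup x[D_i]:x\in X_H\Big\}.$$
We claim that some $\mathcal W_i$ works, with $\theta'=|D_i|$.

Otherwise, choose a counterexample $\mathcal A_i$ for each $i$. Let $y:\lambda\to H$ map each $D_i$ injectively into $\mathcal A_i$. Every $x\in X_H$ agrees with $y$ at fewer than $\theta$ points of each $D_i$. It therefore agrees with $y$ at no more than $\kappa\cdot\theta<\lambda$ points, contradicting Lemma 5. ∎

Call a finite nonempty set $v$ of limit ordinals a *limit of $\mathcal A$ in $W$* if, for every choice of $\nu^-<\nu$ for $\nu\in v$, there is $a\in\mathcal A$ with
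$$a\subseteq W\cap\bigcup_{\nu\in v}(\nu^-,\nu).$$

**Lemma 11.** For every infinite cardinal $\mu<\lambda$, there are a cardinal $\mu'<\lambda$ and a set $\mathcal O$ of at most $\lambda^+$ pairs $(W,\mathcal V)$ such that:

1. $W\in[\lambda^+]^{\le\mu'}$, and $\mathcal V$ is an $\omega$-family of size $\mu$ whose members consist of ordinals of cofinality $\mu^+$;
2. for every $\omega$-family $\mathcal A$ of size $\lambda$, there is $(W,\mathcal V)\in\mathcal O$ such that every $v\in\mathcal V$ is a limit of $\mathcal A$ in $W$.

*Proof.* Apply Lemma 10 to $\theta=\mu^{+4}<\lambda$, obtaining $\mathcal W$ and $\mu'=\theta'$.

Apply (F4) with $\rho=\mu^{++}$, and select $\mu$ points of cofinality $\mu^+$ from each guessing set. This gives a family $\mathcal Q$ of at most $\theta$ sets, each consisting of $\mu$ ordinals of cofinality $\mu^+$, such that every club of $\theta$ includes some $Q\in\mathcal Q$.

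For each $\varepsilon<\lambda^+$ of cofinality $\theta$, fix a strictly increasing, continuous, cofinal map $\psi_\varepsilon:\theta\to\varepsilon$. Let $\vec\varepsilon=(\varepsilon_m)_{m<k}$ be a nonempty finite sequence of such ordinals, and let $Q\in\mathcal Q$. Consider the sets
$$v_\zeta=\{\psi_{\varepsilon_m}(\zeta):m<k\}\qquad(\zeta\in Q).$$
Their elements have cofinality $\mu^+$, and each ordinal lies in $v_\zeta$ for at most $k$ values of $\zeta$. We may therefore fix a pairwise disjoint subfamily $\mathcal V(\vec\varepsilon,Q)$ of size $\mu$. Let $\mathcal O$ consist of all pairs $(W,\mathcal V(\vec\varepsilon,Q))$ with $W\in\mathcal W$.

Given $\mathcal A$, choose $W\in\mathcal W$ that includes distinct members $a_\iota$ of $\mathcal A$, for $\iota<\theta$, all of the same size $k$. An injective sequence of ordinals of regular length has an increasing subsequence of the same length. So we may assume that $\iota\mapsto a_\iota(m)$ is strictly increasing for each $m<k$.

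Put $\varepsilon_m=\sup_{\iota<\theta}a_\iota(m)$. For club many limit ordinals $\zeta<\theta$,
$$\sup_{\iota<\zeta}a_\iota(m)=\psi_{\varepsilon_m}(\zeta)\quad\text{for all }m<k.$$
Take $Q\in\mathcal Q$ inside this club. For $\zeta\in Q$, the sets $a_\iota$ with $\iota<\zeta$ sufficiently large witness that $v_\zeta$ is a limit of $\mathcal A$ in $W$. ∎

*Proof of Proposition 9.* Recursively choose an increasing sequence of cardinals $\mu_i<\lambda$, for $i<\kappa$, cofinal in $\lambda$, together with $\mu_i'$ and $\mathcal O_i$ from Lemma 11, so that
$$\mu_i\ge\kappa+\sup_{j<i}(\mu_j+\mu_j').$$

**Step 1: guessing tasks.** Put $H_i=\mathcal O_i\times\lambda^+$ and $H=\bigcup_iH_i$. Enumerate $X_H$ as $\langle x_\xi:\xi<\lambda^+\rangle$, allowing repetitions. Partition $\lambda$ into sets $D_i$ of size $\mu_i$, and put $s_\xi(i)=x_\xi[D_i]\cap H_i$. Then $|s_\xi(i)|\le\mu_i$, and
$$\text{for every }y\in\textstyle\prod_{i<\kappa}H_i\text{ there is }\xi\text{ with }y(i)\in s_\xi(i)\text{ for unboundedly many }i.\tag{2}$$
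To see (2), apply Lemma 5 to the function that is constantly $y(i)$ on $D_i$. A set of size $\lambda$ meets unboundedly many $D_i$.

Write each $\beta<\lambda^+$ as a nondecreasing union $\bigcup_{i<\kappa}Z_{\beta,i}$ with $|Z_{\beta,i}|\le\mu_i$. Put
$$K_{\beta,i}=\bigcup_{\xi\in Z_{\beta,i}}s_\xi(i),\qquad W_{\beta,i}=\bigcup\{W:(W,\mathcal V,\tau)\in K_{\beta,i}\}.$$
Then $|K_{\beta,i}|\le\mu_i$ and $|W_{\beta,i}|\le\mu_i+\mu_i'$.

**Step 2: colouring limit points.** Fix $i<\kappa$. By recursion on $\beta$, we define a function $h_{\beta,i}$ into $\lambda^+$ whose domain consists of at most $\mu_i$ ordinals of cofinality $\mu_i^+$. For finite $r\subseteq\lambda^+$, write
$$\mathcal V^{\tau,i}_r=\{v\in\mathcal V:\text{for all }\beta'\in r,\ h_{\beta',i}\text{ is defined and constantly }\tau\text{ on }v\}.$$
We require the following:

(3) If $(W,\mathcal V,\tau)\in K_{\beta,i}$, $r\subseteq Z_{\beta,i}$ is finite and $|\mathcal V_r^{\tau,i}|=\mu_i$, then $|\mathcal V^{\tau,i}_{r\cup\{\beta\}}|=\mu_i$.

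At stage $\beta$ there are at most $\mu_i$ such requirements. If there are none, let $h_{\beta,i}$ be empty. Otherwise, list them in order type $\mu_i$, each occurring $\mu_i$ times. At each step, choose a member of the relevant $\mathcal V_r^{\tau,i}$ disjoint from all sets chosen earlier, and make $h_{\beta,i}$ constantly $\tau$ on it. This is possible because fewer than $\mu_i$ points have been used.

**Step 3: the colouring.** The set
$$Y_{\beta,i}=\operatorname{dom}(h_{\beta,i})\cup\bigcup_{j<i}W_{\beta,j}$$
has size at most $\mu_i$. So $\sup(Y_{\beta,i}\cap\nu)<\nu$ for every $\nu\in\operatorname{dom}(h_{\beta,i})$. For such $\nu$, put
$$J_{\beta,i,\nu}=W_{\beta,i}\cap\big(\sup(Y_{\beta,i}\cap\nu),\,\nu\big).$$

For fixed $\beta$, these sets are pairwise disjoint. For equal $i$ the intervals are disjoint, and $J_{\beta,i,\nu}$ misses $W_{\beta,j}$ for all $j<i$. We may therefore define, for $\alpha<\beta$,
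$$c(\alpha,\beta)=h_{\beta,i}(\nu)\quad\text{if }\alpha\in J_{\beta,i,\nu},$$
and $c(\alpha,\beta)=0$ if $\alpha$ lies in none of these sets.

**Step 4: verification.** Let $\mathcal A,\mathcal B,\tau$ be given. For each $i$, choose $(W_i,\mathcal V_i)\in\mathcal O_i$ as in Lemma 11(2). Apply (2) to $y(i)=(W_i,\mathcal V_i,\tau)$, obtaining $\xi$.

Take any $b\in\mathcal B$ above $\xi$ and above $\bigcup\mathcal A$. Choose $i$ with $y(i)\in s_\xi(i)$, so large that $\{\xi\}\cup(b\cap\beta)\subseteq Z_{\beta,i}$ for all $\beta\in b$. Then $y(i)\in K_{\beta,i}$ and $W_i\subseteq W_{\beta,i}$ for all $\beta\in b$.

Apply (3) to the elements of $b$ in increasing order, starting with $r=\emptyset$. We obtain $v\in\mathcal V_i$ on which $h_{\beta,i}$ is defined and constantly $\tau$ for every $\beta\in b$. For $\nu\in v$, let
$$\nu^-=\max_{\beta\in b}\,\sup(Y_{\beta,i}\cap\nu)<\nu.$$
Since $v$ is a limit of $\mathcal A$ in $W_i$, there is $a\in\mathcal A$ included in $W_i\cap\bigcup_{\nu\in v}(\nu^-,\nu)$. For each $\beta\in b$, we then have $a\subseteq\bigcup_{\nu\in v}J_{\beta,i,\nu}$. Hence $c[a\times b]=\{\tau\}$. ∎

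## 5. Proofs of Theorems 1 and 3

*Proof of Theorem 1.* By Lemma 4, it suffices to derive $\mathrm T(\lambda,\omega)$ from $(\mathrm M_\lambda)$. For $\lambda=\omega$, this is [KRS, Theorem 3.1, (7)⇒(5)].

If $\lambda$ is regular and uncountable, a witness to $(\mathrm M_\lambda)$ is unbounded. So $\mathfrak b_\lambda=\lambda^+$, and Theorem 2(1) gives $\mathrm R(\lambda,\omega)$. If $\lambda$ is singular, Proposition 9 gives $\mathrm R(\lambda,\omega)$. In both cases, Lemmas 6 and 7 yield $\mathrm T(\lambda,\omega)$. ∎

*Proof of Theorem 3.* By Lemmas 4, 6 and 7, the first paragraph of the theorem follows once $(\mathrm M_\lambda)$ implies $\mathrm R(\lambda,\lambda)$. For successor $\lambda$, this follows from Theorem 2(2).

Suppose instead that $\lambda=\lambda^{<\lambda}$ is an uncountable limit cardinal. Then $\lambda$ is regular and $\lambda=\aleph_\lambda$. Here the counting argument of [KRS] adapts.

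By Theorem 1, fix functions $g_\gamma$ witnessing $(\mathrm S_\lambda)$. Fix $k_j$ from (F5) with $\chi=\lambda$, surjections $q_\beta:\lambda\to\beta+1$, and a bijection $n\mapsto(j_n,\gamma_n)$ from $\lambda$ onto $\lambda\times\lambda$. Put
$$G_n(\beta)=g_{\gamma_n}(q_\beta(k_{j_n}(\beta))).$$
For each $n<\lambda$, enumerate $[\lambda^+]^{\le\aleph_{n+1}}\times\lambda^+$ as $\langle(W_{n,\rho},\tau_{n,\rho}):\rho<\lambda^+\rangle$. Let $c(\alpha,\beta)=\tau_{n,G_n(\beta)}$ for the least $n$ with $\alpha\in W_{n,G_n(\beta)}$, and let $c(\alpha,\beta)=0$ if there is no such $n$.

Let $\mathcal A,\mathcal B,\tau$ be given, with all blocks of size at most $\sigma<\lambda$. Shrink $\mathcal B$ so that it lies above $\bigcup\mathcal A$, and so that a single $j$ satisfies $q_\beta(k_j(\beta))=\min b$ whenever $\beta\in b\in\mathcal B$.

By $(\mathrm S_\lambda)$, there is $n$ with $j_n=j$ and $\aleph_n\ge\sigma$ such that $g_{\gamma_n}$ maps $\{\min b:b\in\mathcal B\}$ onto $\lambda^+$. Let $W$ be the union of $\aleph_{n+1}$ members of $\mathcal A$, and let $(W,\tau)=(W_{n,\rho},\tau_{n,\rho})$. Choose $b\in\mathcal B$ with $G_n[b]=\{\rho\}$.

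The set $\bigcup\{W_{m,G_m(\beta)}:m<n,\ \beta\in b\}$ has size at most $\aleph_n$. It therefore misses some $a\in\mathcal A$ included in $W$. For this $a$ we have $c[a\times b]=\{\tau\}$.

Finally, let $\lambda=\mu^+$. We have shown that $(\mathrm M_\lambda)$ implies $\mathrm R(\lambda,\lambda)$, which implies its two-colour version. Two more implications close the circle.

*The two-colour version implies $\mathfrak b_\lambda=\lambda^+$.* Suppose $\mathfrak b_\lambda>\lambda^+$, and let $c:[\lambda^+]^2\to2$. For some $i<2$, the set $P_\beta=\{\alpha<\lambda:c(\alpha,\beta)=i\}$ is unbounded in $\lambda$ for $\lambda^+$ many $\beta\ge\lambda$. So there are $g\in{}^\lambda\lambda$, $\gamma^*<\lambda$ and a set $B$ of size $\lambda^+$ such that $P_\beta$ meets $[\gamma,g(\gamma)]$ for all $\beta\in B$ and $\gamma\ge\gamma^*$. Let $\mathcal A$ consist of $\lambda$ disjoint such intervals. Each has size at most $\mu$, and $c$ is never constantly $1-i$ on $a\times\{\beta\}$ with $a\in\mathcal A$ and $\beta\in B$.

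*$\mathfrak b_\lambda=\lambda^+$ implies $(\mathrm M_\lambda)$.* This is Hyttinen's result, and we recall the proof. Fix surjections $r_\varepsilon:\mu\to\varepsilon+1$ for $\varepsilon<\lambda$. Take all functions $\gamma\mapsto r_{f(\gamma)}(i)$, where $i<\mu$ and $f$ ranges over an unbounded family of size $\lambda^+$. If $y(\gamma)\le f(\gamma)$ for $\lambda$ many $\gamma$, then a single $i$ gives agreement with $y$ at $\lambda$ many of them. ∎

## 6. Colourings over partitions

Call $p:[\lambda^+]^2\to\lambda$ *locally $\chi$-small* if, for every $\delta<\lambda^+$, the set $\lambda^+\setminus\delta$ is a union of at most $\lambda$ sets $B$ such that $|\{p(\alpha,\beta):\beta\in B\}|<\chi$ for all $\alpha<\delta$.

Every $\ell_\infty$-coherent partition $p:[\omega_1]^2\to\omega$ in the sense of [KRS] is locally $\omega$-small. This is witnessed by the sets
$$B_n=\{\beta\geq\delta:\forall\alpha<\delta\ \ |p(\alpha,\beta)-p(\alpha,\delta)|\le n\}.$$
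So the following corollary contains Theorem A′ of [KRS].

**Corollary 12.** Let $\lambda^{<\chi}=\lambda$, and let $p$ be locally $\chi$-small. Then $(\mathrm M_\lambda)$ holds if and only if there is $c:[\lambda^+]^2\to\lambda^+$ with the following property.

Let $\mathcal A\subseteq[\lambda^+]^k$ and $\mathcal B\subseteq[\lambda^+]^l$ be $\omega$-families of sizes $\lambda$ and $\lambda^+$. Then there is $a\in\mathcal A$ such that, for every matrix of functions $\tau_{m,n}:\lambda\to\lambda^+$, some $b\in\mathcal B$ above $a$ satisfies
$$c(a(m),b(n))=\tau_{m,n}(p(a(m),b(n)))\quad\text{for all }m<k,\ n<l.$$

*Proof.* Taking the $\tau_{m,n}$ constant shows that the property implies $\mathrm T(\lambda,\omega)$, and hence $(\mathrm M_\lambda)$.

Conversely, by Theorem 1 let $c_0$ witness $\mathrm T(\lambda,\omega)$. Regard its colours as the $\lambda^+$ partial functions from $\lambda$ to $\lambda^+$ of size $<\chi$. Put $c(\alpha,\beta)=c_0(\alpha,\beta)(p(\alpha,\beta))$, or $0$ if this is undefined.

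Given $\mathcal A,\mathcal B$, fix $\delta$ with $\bigcup\mathcal A\subseteq\delta$. Shrink $\mathcal B$ so that, for each $n<l$, all the ordinals $b(n)$ lie in one set $B_n$ of the decomposition of $\lambda^+\setminus\delta$. Take $a$ as given by $\mathrm T(\lambda,\omega)$. Any $b$ that realizes under $c_0$ the pattern
$$t(m,n)=\tau_{m,n}\restriction\{p(a(m),\beta):\beta\in B_n\}$$
is as required. ∎

## References

- [BBFM] J. Brendle, A. Brooke-Taylor, S.-D. Friedman, D. Montoya, *Cichoń's diagram for uncountable cardinals*, arXiv:1611.08140.
- [CS] J. Cummings, S. Shelah, *Cardinal invariants above the continuum*, Ann. Pure Appl. Logic 75 (1995).
- [EHM] P. Erdős, A. Hajnal, E. C. Milner, *On the complete subgraphs of graphs defined by systems of sets*, Acta Math. Acad. Sci. Hungar. 17 (1966).
- [EK] R. Engelking, M. Karłowicz, *Some theorems of set theory and their topological consequences*, Fund. Math. 57 (1965).
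- [G] O. Guzmán González, *The onto mapping of Sierpinski and nonmeager sets*, J. Symb. Log. 82 (2017).
- [IR1] T. Inamdar, A. Rinot, *Was Ulam right? I: Basic theory and subnormal ideals*, arXiv:2107.05136.
- [IR2] T. Inamdar, A. Rinot, *Was Ulam right? II: Small width and general ideals*, arXiv:2203.05615.
- [KRS] M. Kojman, A. Rinot, J. Steprāns, *Ramsey theory over partitions III: Strongly Luzin sets and partition relations*, arXiv:2104.09148.
- [KRS2] M. Kojman, A. Rinot, J. Steprāns, *Ramsey theory over partitions II: Negative Ramsey relations and pump-up theorems*, arXiv:2204.14101.
- [M] A. W. Miller, *The onto mapping property of Sierpinski*, arXiv:1408.2851.
- [R] A. Rinot, *Complicated colorings*, Math. Res. Lett. 21 (2014), 1367–1388.
- [RZ1] A. Rinot, J. Zhang, *Strongest transformations*, arXiv:2104.15031.
- [RZ2] A. Rinot, J. Zhang, *Complicated colorings, revisited*, Ann. Pure Appl. Logic 174 (2023), 103243.
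- [S1] S. Shelah, *On cardinal invariants of the continuum*, Contemp. Math. 31 (1984).
- [S2] S. Shelah, *Cardinal Arithmetic*, Oxford University Press, 1994, Chapter III.
- [S3] S. Shelah, *Colouring and non-productivity of $\aleph_2$-c.c.*, Ann. Pure Appl. Logic 84 (1997).
- [T1] S. Todorčević, *Partitioning pairs of countable ordinals*, Acta Math. 159 (1987).
- [T2] S. Todorčević, *Walks on Ordinals and Their Characteristics*, Birkhäuser, 2007, Chapter 6.
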